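\documentclass[final,3p,times]{elsarticle}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{defin}{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exa}{Example}
\newenvironment{example}{\begin{exa} \rm }{\hfill$\Box$ \end{exa}}
\newenvironment{proof}{\begin{trivlist}\item[] \mbox{\it Proof. }}{\hfill$\Box$ \end{trivlist}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tops}{\operatorname{top}}
\newcommand{\sur}{\operatorname{sur}}
\newcommand{\down}{{\downarrow}}

\begin{document}
\begin{frontmatter}

\title{Extreme supermodular functions polynomially far from the entropy region}
\author{Claude}
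\date{Autonomous unpublished manuscript}

\begin{abstract}
Every entropy function is a polymatroid, but not every polymatroid is a limit of entropy functions.
We prove that the converse fails even approximately, by a factor polynomial in the number $n$ of variables.
There are connected matroids, and hence extreme supermodular functions, whose rank function cannot be
approximated by any entropy function within a factor smaller than $n^{c}$, where $c>0$ is a constant.
For every fixed $K$, the matroids can be chosen to agree with a representable matroid on any $K$ prescribed sets.
Therefore a polynomial gap remains after all information inequalities in a bounded number of variables are added
to those of Shannon. The main tool is an amplification theorem, which turns an arbitrary violation of a linear
inequality by a polymatroid into a polynomially large one.
\end{abstract}

\begin{keyword}
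supermodular function \sep polymatroid \sep extreme ray \sep entropy region \sep
non-Shannon inequality \sep conditional independence
\end{keyword}

\end{frontmatter}

\section{Introduction}

Supermodular functions and their submodular counterparts, the polymatroids, serve as a polyhedral substitute for a much
less tractable object, the set of entropy functions of $n$ random variables. They play this role in the theory of
conditional independence \cite{stu05}, in network coding \cite{DFZ07} and in database theory \cite{ANS17}.
The substitute is not exact when $n\geq 4$ \cite{ZY98}. This leaves open how inexact it is, and in particular whether every
polymatroid is within a constant factor of an entropy function. Our main result, Theorem~\ref{thm.main}, gives the answer:
the necessary factor grows polynomially in $n$, and no finite supply of further inequalities removes this growth.

The question lies at the meeting point of several lines of research, which we now recall.
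\begin{enumerate}
\item \emph{Extreme supermodular functions.} The problem of describing the extreme rays of the polymatroid cone goes back
to Edmonds \cite{edm70}. Nguyen \cite{ngu78} showed that connected matroids give extreme rays, and Studen\'{y} and Kroupa
\cite{SK16} gave a criterion, based on the core, which decides whether a given supermodular function is extreme.
There are at least $2^{2^{n-2}}$ extreme rays \cite{LPP25}, and a complete list is out of reach already for $n=6$ \cite{CC24}.
One might hope that all of them are at least close to a well-understood subcone. We show that this fails for every proper
subcone that is compatible with grouping of variables (Corollary~\ref{cor.dichotomy}).

\item \emph{Conditional independence structures.} The multiinformation of a random vector is a supermodular function.
This is why structural independence models, which correspond to the faces of the supermodular cone, include the
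probabilistic ones \cite{stu05}. Probabilistic conditional independence has no finite complete axiomatization \cite{stu92}.
Theorem~\ref{thm.main} can be read as a quantitative statement of the same kind for entropy functions.

\item \emph{Information inequalities.} Zhang and Yeung \cite{ZY98} found the first linear inequality that holds for entropy
functions and fails for some polymatroid. Mat\'{u}\v{s} \cite{mat07} proved that infinitely many such inequalities are
needed for four variables. On a fixed number of variables, the ratio of the two sides of a violated inequality is bounded.
To the best of our knowledge, no family of inequalities with an unbounded ratio was known.

\item \emph{Approximation of submodular functions.} Building on Goemans et al.\ \cite{GHIM09}, Devanur et al.\ \cite{DDSSS13}
observed that every polymatroid is within a factor $O(\sqrt{n}\log n)$ of a coverage function, which is a very special entropy
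function. They derived a lower bound $\Omega(n^{1/3}/\log^{2}n)$ from the matroids of Balcan and Harvey \cite{BH18}.
That lower bound is a counting argument, resting on short approximate descriptions of coverage functions.
No such descriptions are available for entropy functions.

\item \emph{Linear programming bounds.} Optimizing over polymatroids instead of entropy functions gives bounds that are not
tight in network coding \cite{DFZ07}, in secret sharing \cite{BLP08} and in query evaluation \cite{ANS17}; see also the recent
separations of width parameters in \cite{LMS26}. For the bounds under cardinality constraints considered in \cite{ANS17},
we show that the two optimal values can differ by a polynomial factor (Corollary~\ref{cor.datalog}).
\end{enumerate}

The natural way to amplify a small violation is to take tensor powers. The inequality does multiply in this way, but the
polymatroid does not, because polymatroids need not have tensor products \cite{LV81}. We get around this by regarding the
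$d$-th power as a butterfly network of copies of the original polymatroid and replacing the network by a random lift.
The inequality survives the lift. Small parts of the lifted network are almost trees, and along trees the copies can be
glued together. A truncation then hides the large parts.

The article is organized as follows. Notation and three standard lemmas are given in \S\,\ref{sec.prelim}.
The main result and the amplification theorem behind it are formulated and illustrated in \S\,\ref{sec.main}.
The amplification theorem is proved in \S\,\ref{sec.amplify} and the main result in \S\,\ref{sec.seed}.
Consequences for other subcones and for linear programming bounds are drawn in \S\,\ref{sec.conseq}.
In \S\,\ref{sec.former} we compare our method with earlier work, and \S\,\ref{sec.concl} lists open problems.
The one probabilistic estimate that we need is in \ref{sec.lift}.

\section{Preliminaries}\label{sec.prelim}

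\subsection{Notation and terminology}

We write $[k]:=\{1,\ldots ,k\}$. All sets of variables are finite, and families of sets may have repeated members.
Inequalities between set functions are meant pointwise.

\begin{defin}[polymatroid, matroid]\rm ~\\
A {\em polymatroid\/} on $N$ is a non-decreasing real function $h$ on the subsets of $N$ with $h(\emptyset)=0$ and
$$
h(A)+h(B)\geq h(A\cup B)+h(A\cap B)\qquad\mbox{for all $A,B\subseteq N$.}
$$
We write $h(A\,|\,B):=h(A\cup B)-h(B)$. An integer-valued polymatroid $r$ with $r(\{i\})\leq 1$ for all $i\in N$ is called a
{\em matroid}. It is {\em connected\/} if $r(S)+r(N\setminus S)>r(N)$ whenever $\emptyset\neq S\neq N$.
\end{defin}

Every matroid is the direct sum of its restrictions to its connected components \cite{oxl11}. A polymatroid $h$ determines the
supermodular function $m_{h}(S):=\sum_{i\in S}h(\{i\})-h(S)$, which is {\em standardized}, that is, zero on sets with at most
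one element. If $r$ is a connected matroid on at least two variables, then $r$ generates an extreme ray of the cone of
polymatroids \cite[Theorem~2.1.5]{ngu78} and $m_{r}$ generates an extreme ray of the cone of standardized supermodular
functions \cite[\S\,7.2]{SK16}.

\begin{defin}[almost entropic and linear polymatroids]\rm ~\\
The {\em entropy function\/} of a finite-valued random vector $(\xi_{i})_{i\in N}$ assigns to $S\subseteq N$ the Shannon entropy
of $(\xi_{i})_{i\in S}$. We denote by $\cH(N)$ the closure of the set of positive multiples of entropy functions, and call its
elements {\em almost entropic}. A polymatroid $h$ is {\em linear\/} over a field $\F$ if there are subspaces $U_{i}$, $i\in N$,
of a finite-dimensional vector space over $\F$ with $h(S)=\dim\sum_{i\in S}U_{i}$. A linear matroid is called {\em representable}.
\end{defin}

The set $\cH(N)$ is a closed convex cone of polymatroids. If $h$ is an entropy function, then $m_{h}$ is the multiinformation.
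A polymatroid that is linear over a finite field is a positive multiple of an entropy function. The same is then true over the
algebraic closure of a finite field, since finitely many vectors have their coordinates in a finite subfield.

\begin{defin}[pull-back, obeying an inequality]\rm ~\\
Let $h$ be a polymatroid on $N$ and let $X_{e}\subseteq N$ for $e\in E$. The polymatroid $S\mapsto h(\bigcup_{e\in S}X_{e})$ on $E$
is a {\em pull-back\/} of $h$. Given $S_{i},T_{i}\subseteq E$, we say that $h$ {\em obeys\/} the inequality
\begin{equation}
\sum_{i=1}^{k} f(S_{i})\ \leq\ \sum_{i=1}^{k} f(T_{i})
\label{eq.base}
\end{equation}
if it holds for every pull-back $f$ of $h$ to $E$. If \eqref{eq.base} holds for all $f\in\cH(E)$, it is an
{\em information inequality\/} in $|E|$ variables.
\end{defin}

Every linear inequality with rational coefficients can be written in the form \eqref{eq.base} with $k\geq 2$, by repeating sets
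and adding empty ones. Pull-backs of almost entropic polymatroids are almost entropic, so these obey every information inequality.
Linear polymatroids over $\F$ are closed under pull-backs and sums. If $h$ obeys \eqref{eq.base}, then so does every pull-back of $h$.

\begin{defin}[distortion, $K$-wise linearity]\label{def.local}\rm ~\\
The {\em distortion\/} of a polymatroid $r$ with respect to a cone $\cK$ of polymatroids on the same set is
$$
\dist (r,\cK):=\inf\,\{\,\alpha\geq 1\,:\ r\leq h\leq\alpha\cdot r\ \mbox{ for some } h\in\cK\,\}.
$$
A polymatroid $r$ on $N$ is {\em $K$-wise linear\/} over $\F$ if, for all $X_{1},\ldots ,X_{K}\subseteq N$, there is a polymatroid
$r'$ on $N$, linear over $\F$, such that
$$
r'\geq r\qquad\mbox{and}\qquad r'(X_{j})=r(X_{j})\quad\mbox{for $j\in [K]$.}
$$
If $r'$ can always be taken to be a matroid, then $r$ is {\em $K$-wise representable\/} over $\F$.
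\end{defin}

\subsection{Core vertices, generic vectors and separation}

The first lemma restates the greedy description of the vertices of the core; see \cite{edm70} and \cite[\S\,2.2]{SK16}.

\begin{lem}\label{lem.core}\rm
Let $g$ be an integer-valued polymatroid on $E$ and let $S\subseteq E$. Then there are a set $I$ with $|I|=g(S)$ and a map
$\pi:I\to S$ such that $g(\pi(J))\geq |J|$ for all $J\subseteq I$.
\end{lem}

\begin{proof}
Enumerate $S$ as $e_{1},e_{2},\ldots$ and put $x(e_{j}):=g(\{e_{j}\}\,|\,\{e_{1},\ldots ,e_{j-1}\})$. These are non-negative
integers with sum $g(S)$, and submodularity gives $\sum_{e\in A}x(e)\leq g(A)$ for $A\subseteq S$. Let $\pi$ have $x(e)$
elements in its fiber over $e$.
\end{proof}

The second lemma is a well-known form of Rado's theorem \cite{rad42,lov77}.

\begin{lem}\label{lem.rado}\rm
Let $U_{p}$, $p\in Q$, be finitely many subspaces of a finite-dimensional space $W$ over an infinite field, and let $k_{p}\geq 0$
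be integers. Given finitely many subspaces $V\subseteq W$, one can choose vectors $u_{p,a}\in U_{p}$, $a\in [k_{p}]$, such that,
for each given $V$ and each set $J$ of pairs $(p,a)$,
$$
\dim\bigl(V+\operatorname{span}\{u_{p,a}:(p,a)\in J\}\bigr)=
\min_{A\subseteq Q}\Bigl[\,\dim\Bigl(V+\sum_{p\in A}U_{p}\Bigr)+|\{(p,a)\in J:\ p\notin A\}|\,\Bigr].
$$
\end{lem}

\begin{proof}
For fixed $V$ and $J$, the defect form of Rado's theorem, applied in $W/V$, says that the right-hand side is the maximum of the
left-hand side over all choices of the vectors. The maximum is attained on a non-empty Zariski-open set of choices.
Over an infinite field, finitely many such sets have a common point.
\end{proof}

\begin{lem}\label{lem.sep}\rm
Let $\cK$ be a closed convex cone of polymatroids on $E$ and let $g\notin\cK$ be a polymatroid on $E$.
Then some inequality \eqref{eq.base} holds on $\cK$ and fails for $g$.
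\end{lem}

\begin{proof}
Take a linear functional that is non-negative on $\cK$ and negative at $g$. Increase its coefficients slightly so that they
become rational. Polymatroids are non-negative, so both properties persist.
\end{proof}

\section{The polynomial gap}\label{sec.main}

\subsection{Formulation of the main result}

\begin{thm}\label{thm.main}
For every integer $K\geq 2$ there is $c>0$ such that, for all sufficiently large $n$, there is a connected matroid $r$ on an
$n$-element set $N$ with the following properties.
\begin{itemize}
\item[(a)] There are families $\cA,\cB$ of subsets of $N$ such that
$$
\sum_{A\in\cA}h(A)\leq\sum_{B\in\cB}h(B)\quad\mbox{for all $h\in\cH(N)$,}\qquad\mbox{while}\qquad
\sum_{A\in\cA}r(A)\geq n^{c}\cdot\sum_{B\in\cB}r(B)>0 .
$$
In particular, $\dist (r,\cH(N))\geq n^{c}$.
\item[(b)] The matroid $r$ is $K$-wise representable over every infinite field.
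\end{itemize}
\end{thm}

The last claim in (a) follows from the preceding ones: if $r\leq h\leq\alpha\cdot r$, then
$\sum_{\cA}r(A)\leq\sum_{\cA}h(A)\leq\sum_{\cB}h(B)\leq\alpha\sum_{\cB}r(B)$.
The theorem is derived from the following statement, which does not mention entropy.

\begin{thm}[amplification]\label{thm.amplify}
Let $g$ be an integer-valued polymatroid on $E$ for which \eqref{eq.base} fails, and let $K\geq 2$. Then there is $c>0$ such that,
for all sufficiently large $n$, there are a connected matroid $r$ on an $n$-element set $N$ and families $\cA,\cB$ of subsets of
$N$ with the following properties.
\begin{itemize}
\item[(i)] Every polymatroid $h$ on $N$ that obeys \eqref{eq.base} satisfies $\sum_{A\in\cA}h(A)\leq\sum_{B\in\cB}h(B)$.
\item[(ii)] One has $\sum_{A\in\cA}r(A)>0$ and $\sum_{A\in\cA}r(A)\geq n^{c}\cdot\sum_{B\in\cB}r(B)$.
\item[(iii)] If $g$ is $K$-wise linear over an infinite field $\F$, then $r$ is $K$-wise representable over $\F$.
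\end{itemize}
\end{thm}

Theorem~\ref{thm.amplify} is proved in \S\,\ref{sec.amplify} and Theorem~\ref{thm.main} in \S\,\ref{sec.seed}.

\subsection{Examples}

The first example is enough for the polynomial gap itself.

\begin{example}\label{exa.vamos}
Let $E=\{a,b,c,d\}$ and omit braces. The inequality of Zhang and Yeung \cite{ZY98} reads
$$
f(a)+2f(c)+2f(d)+f(ab)+4f(acd)+f(bcd)\ \leq\ 3f(ac)+3f(ad)+3f(cd)+f(bc)+f(bd).
$$
It has the form \eqref{eq.base} with $k=11$. The V\'{a}mos polymatroid $g$ takes the value $2$ on singletons, $3$ on pairs other
than $ab$, and $4$ on the remaining non-empty sets. It gives $34$ on the left and $33$ on the right.
Theorem~\ref{thm.amplify} turns the ratio $34/33$ into $n^{c}$. This proves part (a) of Theorem~\ref{thm.main} on its own,
with an inequality that follows from the Zhang--Yeung inequality by substitution and monotonicity.
\end{example}

For part (b) we need a starting polymatroid whose defect cannot be seen on few sets.

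\begin{example}\label{exa.seed}
Let $\ell\geq 4$ be even and read indices modulo $\ell$. Let $E$ consist of $x,y,z$ and of $p_{i},q_{i},e_{i}$ for $i\in [\ell]$.
Consider three {\em long lines}
$$
L_{xy}:=\{x,y\}\cup\{p_{i},q_{i}: i\mbox{ even}\},\quad
L_{xz}:=\{x,z\}\cup\{p_{i},q_{i}: i\mbox{ odd}\},\quad
L_{yz}:=\{y,z\}\cup\{e_{i}: i\in [\ell]\}
$$
and the triples
$$
P_{i}:=\{p_{i},p_{i+1},e_{i}\},\qquad Q_{i}:=\{q_{i},q_{i+1},e_{i}\}\qquad\mbox{for $i\in [\ell]$.}
$$
Any two of these sets share at most one element. Hence there is a simple matroid $g_{\ell}$ of rank $3$ whose lines with more
than two points are the long lines, $P_{1},\ldots ,P_{\ell}$ and $Q_{1},\ldots ,Q_{\ell-1}$. The triple $Q_{\ell}$ is left out and
has rank $3$. One may picture $p_{i},q_{i},e_{i}$ as the edges of a bipyramid over an $\ell$-gon, and $P_{i},Q_{i}$ as its faces.
We show in \S\,\ref{sec.seed} that $g_{\ell}$ is $(\ell-2)$-wise representable but not almost entropic.
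\end{example}

\subsection{Interpretation of Theorem \ref{thm.main}}

A {\em coverage function\/} is a non-negative combination of the functions $S\mapsto\min\{1,|S\cap W|\}$, $W\subseteq N$.
Each of these is the entropy function of a random bit shared by the variables in $W$. By \cite{DDSSS13}, every polymatroid has
distortion $O(\sqrt{n}\log n)$ with respect to coverage functions. Together with Theorem~\ref{thm.main}, this shows that
$$
\sup_{r}\ \dist (r,\cH(N))=n^{\Theta(1)},
$$
where $r$ runs over the polymatroids on $n$ variables. The lower bound is attained on matroids $r$ for which $m_{r}$ is an extreme
supermodular function.

Part (b) limits what further inequalities can achieve.

\begin{coro}\label{cor.finite}\rm
For every $t$ there is $c>0$ such that, for all sufficiently large $n$, some matroid on $n$ variables obeys every information
inequality in $t$ variables and has distortion at least $n^{c}$ with respect to the almost entropic cone.
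\end{coro}

\begin{proof}
Take $K\geq 2^{t}$ and let $\F$ be the algebraic closure of a finite field. A pull-back of $r$ to $t$ variables involves at most
$K$ values of $r$. By (b), it is also a pull-back of a matroid representable over $\F$, so it is almost entropic.
\end{proof}

The same argument applies to conditional independence. A conditional independence statement is an equation in four values of $r$.
Therefore the structural model produced by $m_{r}$, which is a co-atom in the lattice of structural models \cite{stu05,SK16},
satisfies every probabilistically valid inference rule that involves at most $K/4$ statements.

\section{Proof of the amplification theorem}\label{sec.amplify}

Fix $E$, $g$, $K$ and the inequality \eqref{eq.base}, with $k\geq 2$. We replace $g$ by $(k+1)\cdot g$, which preserves
$K$-wise linearity. Since $g$ was integer-valued and violated \eqref{eq.base}, the numbers
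\begin{equation}
t_{i}:=g(T_{i})+1,\qquad \theta:=\sum_{i=1}^{k}t_{i},\qquad \sigma:=\sum_{i=1}^{k}g(S_{i})
\qquad\mbox{now satisfy}\qquad \sigma>\theta\geq k .
\label{eq.gap}
\end{equation}
The construction depends on an integer $d\geq 1$. We put
$$
\eta:=1/\sigma,\qquad \mu:=\sigma^{d},\qquad \tau:=2\sigma^{3d+2}.
$$

\subsection{The cell}

By Lemma~\ref{lem.core}, there are disjoint sets $I_{1},\ldots ,I_{k}$ with union $I$, and a map $\pi:I\to E$, such that
$$
|I_{i}|=g(S_{i}),\qquad \pi(I_{i})\subseteq S_{i},\qquad g(\pi(J))\geq |J|\quad\mbox{for $J\subseteq I_{i}$.}
$$
Thus $|I|=\sigma$. The elements of $I$ are called {\em inputs}. We add new elements $o_{1},\ldots ,o_{k}$, called {\em outputs},
and write $O_{L}:=\{o_{i}:i\in L\}$. For $J\subseteq I$ and $L\subseteq [k]$ define
\begin{equation}
\hat{g}(J\cup O_{L}):=g\Bigl(\pi(J)\cup\bigcup_{i\in L}T_{i}\Bigr)+|L| .
\label{eq.cell}
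\end{equation}
This is a polymatroid with $\hat{g}(\{o_{i}\})=t_{i}$. For every $i\in [k]$ it satisfies
\begin{equation}
\hat{g}(J\cup O_{L})\geq |J\cap I_{i}|+|L|\qquad\mbox{and}\qquad
\hat{g}(J\cup O_{L})\geq t_{i}\cdot |L\cap\{i\}|+|L\setminus\{i\}| .
\label{eq.cell-bounds}
\end{equation}
The summand $|L|$ in \eqref{eq.cell} provides the slack that will pay for the cycles of the network.

\subsection{The network}

Let $M$ be a positive integer. A {\em node\/} is a triple $(j,u,a)$, where $j\in [d]$, $u\in [k]^{[d]\setminus\{j\}}$ and
$a\in [M]$. A {\em wire\/} is a triple $(j,w,a)$, where $0\leq j\leq d$, $w\in [k]^{[d]}$ and $a\in [M]$. In both cases $j$ is
the {\em level}. Write $w^{(j)}$ for the word $w$ with its $j$-th letter erased. Given permutations $\varphi_{j,w}$ of $[M]$,
we attach the wire $(j,w,a)$ as follows:
\begin{itemize}
\item if $j\geq 1$, it is the $w_{j}$-th {\em outgoing\/} wire of the node $(j,w^{(j)},a)$;
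\item if $j\leq d-1$, it is the $w_{j+1}$-th {\em incoming\/} wire of the node $(j+1,w^{(j+1)},\varphi_{j,w}(a))$.
\end{itemize}
Every node $v$ then has exactly one $i$-th incoming wire $b_{i}^{-}(v)$ and one $i$-th outgoing wire $b_{i}^{+}(v)$ for each
$i\in [k]$. Wires of levels $1,\ldots ,d-1$ are called {\em inner}. They are the edges of a directed graph $\Lambda$ on the nodes.
For $M=1$ this is the butterfly graph, and in general it is an $M$-fold lift of the butterfly.

For a subgraph $H$ of $\Lambda$, let $\deg^{+}_{H}(v)$ be the number of edges of $H$ leaving $v$. A node of $H$ with
$\deg^{+}_{H}(v)=0$ is a {\em top}. Let $\tops (H)$ be the number of tops and put
$\sur (H):=\sum_{v\in H}\max\{\deg^{+}_{H}(v)-1,0\}$. Counting the edges at their tails gives
\begin{equation}
|V(H)|-|E(H)|=\tops (H)-\sur (H).
\label{eq.euler}
\end{equation}

\begin{lem}\label{lem.lift}\rm
There is a constant $C_{1}$, independent of $d$, for which one can choose $M\leq C_{1}^{d}$ and the permutations $\varphi_{j,w}$
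so that every subgraph $H$ of $\Lambda$ with at most $2K\tau$ nodes satisfies $\sur (H)\leq (1+\eta)\cdot\tops (H)$.
\end{lem}

The proof is in \ref{sec.lift}. From now on we fix such a network.

Next we put variables on the wires. The wire $b=(j,w,a)$ carries the {\em points\/}
$$
(b,y)\qquad\mbox{for $y\in I_{w_{j+1}}\times\cdots\times I_{w_{d}}$,}\qquad\mbox{each of {\em weight\/}}\quad
\omega(b):=t_{w_{1}}\cdots t_{w_{j}} .
$$
An empty Cartesian product has one element and an empty product of numbers is $1$. We identify a wire with its set of points,
write $\omega(p)$ for the weight of a point $p$, and extend $\omega$ additively to sets of points. To avoid ambiguity, the total
weight of a wire $b$ is always written $\omega(b)\cdot |b|$. Let $\Omega$ be the set of all points and $\Omega^{\circ}$ the set of
points on inner wires. There are $Mk^{j}\sigma^{d-j}$ points of level $j$, so $|\Omega|\leq (d+1)M\sigma^{d}$. Moreover,
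\begin{equation}
\sum_{b\ \mathrm{of\ level}\ 0}|b|=M\sigma^{d},\qquad\qquad \sum_{b\ \mathrm{of\ level}\ d}\omega(b)=M\theta^{d},
\label{eq.totals}
\end{equation}
and a wire of level $d$ has exactly one point.

A node $v=(j,u,a)$ has the {\em scale\/} $\omega(v):=t_{u_{1}}\cdots t_{u_{j-1}}$, so that
\begin{equation}
\omega(b_{i}^{-}(v))=\omega(v)\qquad\mbox{and}\qquad\omega(b_{i}^{+}(v))=t_{i}\cdot\omega(v).
\label{eq.weights}
\end{equation}
For each $y\in I_{u_{j+1}}\times\cdots\times I_{u_{d}}$, the node contains a {\em cell}. This is a copy of
$I\cup O_{[k]}$ inside $\Omega$, in which the input $\iota\in I_{i}$ is the point $(b_{i}^{-}(v),(\iota,y))$ and the output
$o_{i}$ is the point $(b_{i}^{+}(v),y)$. The cells of $v$ partition the points on the wires at $v$, and there are at most
$2\sigma^{d}$ such points. Every point of level less than $d$ is an input of exactly one cell, and every point of positive level
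is an output of exactly one cell.

The {\em children\/} of the output $o_{i}$ of a cell are the inputs $\iota$ of that cell with $\pi(\iota)\in T_{i}$.
For $X\subseteq\Omega$, let $\down X$ consist of the points of $X$ and all their descendants. A point has at most $\sigma$
children, so $|\down\{p\}|\leq 2\sigma^{d}\leq\tau$ for every point $p$.

\subsection{The amplified inequality}

\begin{lem}\label{lem.ineq}\rm
Every polymatroid $h$ on $\Omega$ that obeys \eqref{eq.base} satisfies
$$
\sum_{b\ \mathrm{of\ level}\ 0}h(b)\ \leq\ \sum_{b\ \mathrm{of\ level}\ d}h(\down b).
$$
\end{lem}

\begin{proof}
Fix a node $v$. For $e\in E$, let $X_{e}$ consist of all inputs $\iota$ with $\pi(\iota)=e$, taken in all cells of $v$, together
with their descendants. Then
$$
\down b_{i}^{-}(v)\subseteq\bigcup_{e\in S_{i}}X_{e}\qquad\mbox{and}\qquad
\bigcup_{e\in T_{i}}X_{e}\subseteq\down b_{i}^{+}(v).
$$
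Applying \eqref{eq.base} to the pull-back given by the sets $X_{e}$, and using monotonicity, we get
$\sum_{i}h(\down b_{i}^{-}(v))\leq\sum_{i}h(\down b_{i}^{+}(v))$. Now sum over all nodes. Each inner wire appears once on each
side and cancels, and $\down b=b$ for wires of level $0$.
\end{proof}

\subsection{The glued polymatroid}

For $Y\subseteq\Omega$ define
$$
G(Y):=\sum_{v}\ \omega(v)\sum_{C\ \mathrm{cell\ of}\ v}\hat{g}(Y\cap C),\qquad\qquad
\delta(Y):=G(Y)-\omega(Y\cap\Omega^{\circ}).
$$
The function $G$ is a polymatroid. Hence $\delta$ is integer-valued and submodular, with $\delta(\emptyset)=0$.
An inner point is counted in two cells, and the subtracted term identifies its two occurrences. On large sets $\delta$ may be
negative. The next lemma, which is the heart of the proof, controls it on small ones.

\begin{lem}\label{lem.key}\rm
If $Y\subseteq\Omega$ and $|Y|\leq K\tau$, then
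$$
\delta(Y)\geq\eta^{2}\cdot\omega(b)\cdot |Y\cap b|\quad\mbox{for every wire $b$,}\qquad\mbox{and}\qquad
\delta(Y)\geq\mu\cdot |Y|/\tau .
$$
\end{lem}

\begin{proof}
For a wire $b$ put $\lambda(b):=\omega(b)\cdot |Y\cap b|$. For a node $v$, let $\lambda(v)$ be the maximum of $\lambda(b)$ over the
$2k$ wires at $v$, and let $G_{v}$ be the contribution of $v$ to $G(Y)$. Choose $i^{*}=i^{*}(v)$ maximizing
$\lambda(b_{i}^{+}(v))$. We claim that
\begin{equation}
G_{v}\ \geq\ \lambda(v)+\eta\cdot\sum_{i\neq i^{*}}\lambda(b_{i}^{+}(v)).
\label{eq.local}
\end{equation}
To see this, write the trace of $Y$ on a cell of $v$ as $J\cup O_{L}$. By \eqref{eq.weights}, summing $\omega(v)\cdot |J\cap I_{i}|$
over the cells of $v$ gives $\lambda(b_{i}^{-}(v))$. Summing $\omega(v)\cdot |L\cap\{i\}|$ gives $\lambda(b_{i}^{+}(v))/t_{i}$,
which is at least $\eta\cdot\lambda(b_{i}^{+}(v))$. If $\lambda(v)$ is attained on $b_{i}^{-}(v)$, then \eqref{eq.local} follows
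from the first bound in \eqref{eq.cell-bounds}. Otherwise it is attained on $b_{i^{*}}^{+}(v)$, and \eqref{eq.local} follows from
the second bound with $i=i^{*}$.

For $s\geq 0$, let $H_{s}$ consist of the nodes with $\lambda(v)>s$ and the inner wires with $\lambda(b)>s$. Both ends of such a
wire belong to $H_{s}$, so $H_{s}$ is a subgraph of $\Lambda$. It has at most $2|Y|\leq 2K\tau$ nodes. For a node $v$ of $H_{s}$,
the number $\deg^{+}_{H_{s}}(v)-1$ is at most the number of $i\neq i^{*}$ with $\lambda(b_{i}^{+}(v))>s$. Hence \eqref{eq.local}
gives
$$
\delta(Y)=\sum_{v}G_{v}-\sum_{b\ \mathrm{inner}}\lambda(b)\ \geq\
\int_{0}^{\infty}\bigl(|V(H_{s})|+\eta\cdot\sur (H_{s})-|E(H_{s})|\bigr)\,ds .
$$
By \eqref{eq.euler} and Lemma~\ref{lem.lift}, the integrand equals
$\tops (H_{s})-(1-\eta)\cdot\sur (H_{s})\geq\eta^{2}\cdot\tops (H_{s})$. Thus
\begin{equation}
\delta(Y)\ \geq\ \eta^{2}\int_{0}^{\infty}\tops (H_{s})\,ds .
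\label{eq.tops}
\end{equation}
If $s<\lambda(b)$ for some wire $b$, then $H_{s}$ is non-empty and has a top. This proves the first assertion.

For the second, let $0\leq s<1$. Weights are positive integers, so $H_{s}$ contains every node at which some wire meets $Y$.
Hence it has at least $|Y|/(2\sigma^{d})$ nodes. From each of them a directed path in $H_{s}$ leads to a top, and a given top can
be reached from at most $1+k+\cdots+k^{d-1}\leq\sigma^{d}$ nodes. So $\tops (H_{s})\geq |Y|/(2\sigma^{2d})$, and \eqref{eq.tops}
gives $\delta(Y)\geq |Y|/(2\sigma^{2d+2})=\mu\cdot |Y|/\tau$.
\end{proof}

Now define, for $X\subseteq\Omega$,
\begin{equation}
F(X):=\min\Bigl(\{\mu\}\cup\{\,\delta(Y)\,:\ X\subseteq Y\subseteq\Omega,\ |Y|\leq K\tau\,\}\Bigr).
\label{eq.F}
\end{equation}
If $F(X)<\mu$, we call a set $Y$ attaining the minimum a {\em witness\/} for $X$. By Lemma~\ref{lem.key}, every witness has fewer
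than $\tau$ points.

\begin{lem}\label{lem.F}\rm
The function $F$ is an integer-valued polymatroid, and
$$
\sum_{b\ \mathrm{of\ level}\ 0}F(b)\geq M\sigma^{d-2},\qquad\qquad
\sum_{b\ \mathrm{of\ level}\ d}F(\down b)\leq M\theta^{d}.
$$
\end{lem}

\begin{proof}
Clearly $F$ is integer-valued and non-decreasing, and $F(\emptyset)=0$ by Lemma~\ref{lem.key}. Let $X_{1},X_{2}\subseteq\Omega$.
If $F(X_{1})=\mu$, then $F(X_{1}\cup X_{2})\leq F(X_{1})$ and $F(X_{1}\cap X_{2})\leq F(X_{2})$, which gives the submodular
inequality. The case $F(X_{2})=\mu$ is symmetric. Otherwise take witnesses $Y_{1},Y_{2}$. Since $|Y_{1}\cup Y_{2}|\leq K\tau$,
$$
F(X_{1})+F(X_{2})=\delta(Y_{1})+\delta(Y_{2})\geq\delta(Y_{1}\cup Y_{2})+\delta(Y_{1}\cap Y_{2})
\geq F(X_{1}\cup X_{2})+F(X_{1}\cap X_{2}).
$$

A wire $b$ of level $0$ has $\omega(b)=1$ and $|b|\leq\mu$. So Lemma~\ref{lem.key} gives $F(b)\geq\eta^{2}|b|$, and the first
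estimate follows from \eqref{eq.totals}.

For the second estimate, we check that $\delta$ does not increase when a child $p\notin Y$ of a point of $Y$ is added to $Y$.
In the cell where $p$ is an input, the value of $\hat{g}$ does not change, by \eqref{eq.cell}. If $p$ has level $0$, nothing else
changes. Otherwise $p$ is inner and is the output $o_{i}$ of a cell of some node $v$. The contribution of that cell grows by at
most $\omega(v)\cdot t_{i}=\omega(p)$, and the subtracted term grows by exactly $\omega(p)$. Now let $b$ be a wire of level $d$.
Starting from its single point and adding children one at a time, we get $\delta(\down b)\leq\delta(b)=\omega(b)$.
As $|\down b|\leq\tau$, this gives $F(\down b)\leq\omega(b)$, and \eqref{eq.totals} completes the proof.
\end{proof}

\subsection{Local linearity}

\begin{lem}\label{lem.linear}\rm
If $g$ is $K$-wise linear over an infinite field $\F$, then so is $F$.
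\end{lem}

\begin{proof}
Let $X_{1},\ldots ,X_{K}\subseteq\Omega$. Let $Y_{j}$ be a witness for $X_{j}$ if $F(X_{j})<\mu$, and put $Y_{j}:=\emptyset$
otherwise. The union $Z$ of the sets $Y_{j}$ has at most $K\tau$ points.

In a cell $C$, evaluating $\hat{g}$ on the sets $Y_{j}\cap C$ requires at most $K$ values of $g$. Choose a linear polymatroid
$g_{C}\geq g$ that has the same values there. Use $g_{C}$ in place of $g$ in the formula \eqref{eq.cell} for the cell $C$, keeping
all weights and scales unchanged. This defines functions $G'$ and $\delta'$ with
$$
\delta'\geq\delta\qquad\mbox{and}\qquad\delta'(Y_{j})=\delta(Y_{j})\quad\mbox{for $j\in [K]$.}
$$
The polymatroid $G'$ is a sum of linear ones. So there are subspaces $U_{p}$, $p\in\Omega$, of a space $W$ over $\F$ such that
$G'(Y)=\dim U_{Y}$, where $U_{Y}:=\sum_{p\in Y}U_{p}$.

Put $Q:=Z\cap\Omega^{\circ}$. By Lemma~\ref{lem.rado}, we can choose $\omega(p)$ vectors in $U_{p}$ for each $p\in Q$ so that their
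span $R$ satisfies, for all $X\subseteq Z$,
$$
\dim (U_{X}+R)-\omega(Q)=\min_{A\subseteq Q}\,\bigl[\,G'(X\cup A)-\omega(A)\,\bigr]=\min_{X\subseteq Y\subseteq Z}\delta'(Y).
$$
For the last equality, pass from $A$ to $Y=X\cup A$ in one direction and from $Y$ to $A=Y\cap Q$ in the other.
For $X=\emptyset$ the right-hand side is zero, because $\delta'\geq\delta\geq 0$ on subsets of $Z$. Hence $\dim R=\omega(Q)$, and
the image of $U_{X}$ in $W/R$ has dimension $\min_{X\subseteq Y\subseteq Z}\delta'(Y)$.

Choose a linear map $W/R\to\F^{\mu}$ that has the largest possible rank on each of these finitely many images. Such a map exists
because $\F$ is infinite. Assign to $p\in Z$ the image of $U_{p}$ in $\F^{\mu}$, and to $p\notin Z$ the whole of $\F^{\mu}$.
The resulting linear polymatroid is
$$
F'(X)=\min\Bigl\{\mu,\ \min_{X\subseteq Y\subseteq Z}\delta'(Y)\Bigr\}\quad\mbox{if $X\subseteq Z$,}\qquad\qquad
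F'(X)=\mu\quad\mbox{otherwise.}
$$
Comparison with \eqref{eq.F} shows $F\leq F'\leq\mu$. If $F(X_{j})=\mu$, this gives $F'(X_{j})=F(X_{j})$. If $F(X_{j})<\mu$, then
$F'(X_{j})\leq\delta'(Y_{j})=\delta(Y_{j})=F(X_{j})$, and again there is equality.
\end{proof}

\subsection{Passing to a connected matroid}

We now complete the proof of Theorem~\ref{thm.amplify}. For $A\subseteq\Omega$ write $\tilde{A}:=A\times [\mu]$. For
$X\subseteq\tilde{\Omega}$ put
\begin{equation}
r_{0}(X):=\min_{A\subseteq\Omega}\,\bigl[\,F(A)+|X\setminus\tilde{A}|\,\bigr].
\label{eq.expansion}
\end{equation}
This is the usual expansion of a polymatroid into a matroid; compare \cite{lov77,ngu78}. Indeed, the bracket is submodular in the
pair $(X,A)$, so $r_{0}$ is submodular. It is also integer-valued and non-decreasing, with $0\leq r_{0}(X)\leq |X|$.
Since $F\leq\mu$, we have $r_{0}(\tilde{A})=F(A)$ for all $A\subseteq\Omega$.

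Suppose that $g$ is $K$-wise linear over $\F$. Given $K$ subsets of $\tilde{\Omega}$, choose a minimizing set $A$ in
\eqref{eq.expansion} for each of them. Lemma~\ref{lem.linear} provides a linear $F'\geq F$ that agrees with $F$ on these sets $A$.
By Lemma~\ref{lem.rado} with $V=\{0\}$, the formula \eqref{eq.expansion} with $F'$ in place of $F$ defines a representable matroid.
This matroid dominates $r_{0}$ and agrees with it on the given $K$ subsets. So $r_{0}$ is $K$-wise representable over $\F$.

Let $\cA_{0}$ consist of the sets $\tilde{b}$ for the wires $b$ of level $0$, and $\cB_{0}$ of the sets $\widetilde{\down b}$ for the
wires of level $d$. With $\rho:=\sigma^{-2}(\sigma/\theta)^{d}$, Lemma~\ref{lem.F} gives
\begin{equation}
\sum_{A\in\cA_{0}}r_{0}(A)>0\qquad\mbox{and}\qquad\sum_{A\in\cA_{0}}r_{0}(A)\geq\rho\cdot\sum_{B\in\cB_{0}}r_{0}(B).
\label{eq.ratio}
\end{equation}
Both sums are additive over the connected components of $r_{0}$. Hence there is a component $D$ such that \eqref{eq.ratio} remains
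true for the families $\cA:=(A\cap D)_{A\in\cA_{0}}$ and $\cB:=(B\cap D)_{B\in\cB_{0}}$. This component has positive rank.

We have $|D|\leq (d+1)M\sigma^{2d}\leq C_{2}^{d}$ for a constant $C_{2}>1$ independent of $d$. Given a large $n$, take
$d:=\lfloor\log n/\log C_{2}\rfloor$. Restrict $r_{0}$ to $D$ and add elements parallel to an element of $D$ until the ground set
$N$ has $n$ elements. The resulting matroid $r$ is connected. Restriction and parallel extension preserve $K$-wise
representability, which proves (iii). By \eqref{eq.gap}, $\sigma/\theta>1$, so $\rho\geq n^{c}$ for some $c>0$ and all large $n$.
This proves (ii). Finally, if $h$ on $N$ obeys \eqref{eq.base}, then so does its pull-back $A\mapsto h(\tilde{A}\cap D)$ to $\Omega$,
and Lemma~\ref{lem.ineq} gives (i). \hfill$\Box$

\section{Proof of the main result}\label{sec.seed}

It remains to establish the two properties of the matroid $g_{\ell}$ announced in Example~\ref{exa.seed}.

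\begin{lem}\label{lem.seed-linear}\rm
The matroid $g_{\ell}$ is $(\ell-2)$-wise representable over every infinite field.
\end{lem}

\begin{proof}
Given $\ell-2$ sets, choose $j\in [\ell-1]$ such that $Q_{j}$ is not among them. Let $g'$ be the matroid obtained from $g_{\ell}$ by
removing the line $Q_{j}$. Then $g'\geq g_{\ell}$, and the two differ only on the set $Q_{j}$. It suffices to represent $g'$.

Let $x,y,z$ be a basis of $\F^{3}$ and let $\beta_{1},\ldots ,\beta_{\ell},\kappa,\kappa'$ be parameters. Put $v_{i}:=\beta_{i}\,y$
for even $i$ and $v_{i}:=\beta_{i}\,z$ for odd $i$. Put $\kappa_{i}:=\kappa$ for $1\leq i\leq j$ and $\kappa_{i}:=\kappa'$ for
$j<i\leq\ell$. Assign the vectors
$$
p_{i}:=x-v_{i},\qquad q_{i}:=\kappa_{i}\,x-v_{i},\qquad e_{i}:=v_{i}-v_{i+1}.
$$
First treat the parameters as indeterminates. Then no two of the vectors are proportional, and the long lines are the traces of
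the three coordinate planes. This determines the rank of every triple that has two elements on a common long line.

Any other triple consists of one element of each long line, none of them $x$, $y$ or $z$. Up to sign, its vectors are
$$
\nu\,x-\beta_{s}\,y,\qquad \nu'x-\beta_{t}\,z,\qquad \beta_{s'}\,y-\beta_{t'}\,z,
$$
where $s,s'$ are even, $t,t'$ are odd, $\{s',t'\}=\{i,i+1\}$ for some $i$, and $\nu,\nu'\in\{1,\kappa,\kappa'\}$. They are dependent
iff $\nu'\beta_{s}\beta_{t'}=\nu\,\beta_{s'}\beta_{t}$, that is, iff $s=s'$, $t=t'$ and $\nu=\nu'$. This happens exactly for the
triples $P_{i}$ and for the triples $Q_{i}$ with $\kappa_{i}=\kappa_{i+1}$, which means $i\notin\{j,\ell\}$. So the vectors
represent $g'$. Since $\F$ is infinite, we can give the parameters values in $\F$ at which no non-zero minor vanishes.
\end{proof}

\begin{lem}\label{lem.seed-entropic}\rm
The matroid $g_{\ell}$ is not almost entropic.
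\end{lem}

\begin{proof}
Suppose that $g_{\ell}$ is the limit of positive multiples of the entropy functions of a sequence of random vectors.
We extend each vector $\xi$ of the sequence by the copy construction of \cite{ZY98}. To {\em copy\/} a random vector over some of
its coordinates means to form $\ell$ vectors with the same distribution as the original, which share those coordinates and are
conditionally independent given them. We do this three times.
\begin{enumerate}
\item Copy $\xi$ over its coordinates in $L_{yz}$, obtaining $\xi^{s}$ for $s\in [\ell]$.
\item Copy the whole array $(\xi^{s})_{s}$ over all its coordinates in $L_{xz}$, obtaining $(\xi^{st})_{s}$ for $t\in [\ell]$.
\item Copy the whole array $(\xi^{st})_{s,t}$ over all its coordinates in $L_{xy}$, obtaining $(\xi^{stu})_{s,t}$ for $u\in [\ell]$.
\end{enumerate}
Each $\xi^{stu}$ is distributed as $\xi$. Its coordinates in $L_{yz}$ do not depend on $s$, those in $L_{xz}$ do not depend on $t$,
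and those in $L_{xy}$ do not depend on $u$. In particular, we may write $X_{s}$, $Y_{t}$, $Z_{u}$ for its coordinates $x$, $y$, $z$.

The entropy functions of the extended vectors, multiplied by the same constants as before, form a bounded sequence.
Let $h$ be the limit of a convergent subsequence. It is a polymatroid whose restriction to each $\xi^{stu}$ is $g_{\ell}$, and it
inherits the linear equations expressing the conditional independences above. Say that a set {\em spans\/} a variable if adding
the variable does not increase $h$. This relation is transitive.

Write $X_{\bullet}:=\{X_{1},\ldots ,X_{\ell}\}$, and similarly $Y_{\bullet}$ and $Z_{\bullet}$. Each long line is spanned by the two of
$x,y,z$ that it contains. So the coordinates shared in the three steps contain, and are spanned by, the sets $\{Y_{1},Z_{1}\}$,
$X_{\bullet}\cup\{Z_{1}\}$ and $X_{\bullet}\cup Y_{\bullet}$, respectively. Conditional independence therefore gives
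$$
h(X_{\bullet}\,|\,Y_{1},Z_{1})=\ell\cdot h(X_{1}\,|\,Y_{1},Z_{1}),\quad
h(Y_{\bullet}\,|\,X_{\bullet},Z_{1})=\ell\cdot h(Y_{1}\,|\,X_{\bullet},Z_{1}),\quad
h(Z_{\bullet}\,|\,X_{\bullet},Y_{\bullet})=\ell\cdot h(Z_{1}\,|\,X_{\bullet},Y_{\bullet}).
$$
Every single variable has rank $1$, and $h(X_{1},Y_{1},Z_{1})=3$. The three equations successively yield
$h(X_{\bullet},Y_{1},Z_{1})=\ell+2$, then $h(X_{\bullet},Y_{\bullet},Z_{1})=2\ell+1$, and finally
$h(X_{\bullet},Y_{\bullet},Z_{\bullet})=3\ell$. Put $V_{i}:=Y_{i}$ for even $i$ and $V_{i}:=Z_{i}$ for odd $i$. It follows that
\begin{equation}
h(X_{1},X_{2},V_{1},\ldots ,V_{\ell})=\ell+2 .
\label{eq.vertices}
\end{equation}

These $\ell+2$ variables are the vertices of the bipyramid. We now pick its edges. For $i\in [\ell]$, let $t(i)$ and $u(i)$ be the
even and the odd member of $\{i,i+1\}$, taken in $[\ell]$. Let $\bar{p}_{i}$ be the coordinate $p_{i}$ of $\xi^{1ii}$, let
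$\bar{q}_{i}$ be the coordinate $q_{i}$ of $\xi^{2ii}$, and let $\bar{e}_{i}$ be the coordinate $e_{i}$ of $\xi^{1,t(i),u(i)}$.
By the invariance properties noted above,
\begin{itemize}
\item $\xi^{1,t(i),u(i)}$ contains $X_{1},V_{i},V_{i+1}$, and its coordinates in $P_{i}$ are $\bar{p}_{i},\bar{p}_{i+1},\bar{e}_{i}$;
\item $\xi^{2,t(i),u(i)}$ contains $X_{2},V_{i},V_{i+1}$, and its coordinates in $Q_{i}$ are $\bar{q}_{i},\bar{q}_{i+1},\bar{e}_{i}$.
\end{itemize}
Consider the set $W:=\{\bar{p}_{1},\ldots ,\bar{p}_{\ell},\bar{q}_{1}\}$, for which $h(W)\leq\ell+1$. Through the lines $P_{i}$ it
spans every $\bar{e}_{i}$. Through the lines $Q_{1},\ldots ,Q_{\ell-1}$ it then spans $\bar{q}_{2},\ldots ,\bar{q}_{\ell}$.
The triple $Q_{\ell}$ has rank $3$, so $\bar{q}_{\ell},\bar{q}_{1},\bar{e}_{\ell}$ span the whole copy in which they lie, including
$X_{2}$. Next, $X_{2}$ and $\bar{q}_{i}$ span $V_{i}$, and finally $V_{1}$ and $\bar{p}_{1}$ span $X_{1}$. Thus $W$ spans all the
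variables in \eqref{eq.vertices}, which gives $h(W)\geq\ell+2$, a contradiction.
\end{proof}

To prove Theorem~\ref{thm.main}, take an even $\ell\geq K+2$. By Lemmas \ref{lem.seed-entropic} and \ref{lem.sep}, some information
inequality \eqref{eq.base} fails for $g_{\ell}$. Apply Theorem~\ref{thm.amplify} to it. Part (b) follows from (iii) and
Lemma~\ref{lem.seed-linear}. Part (a) follows from (i) and (ii), once we know that $\sum_{\cB}r(B)>0$. If this sum were zero, all sets
in $\cB$ would be empty, because $r$ has no loops. Then (i), applied to the entropy function $h(S)=|S|$, would force all sets in $\cA$
to be empty, contrary to (ii). \hfill$\Box$

\section{Relation to other subcones and to linear programming bounds}\label{sec.conseq}

Since Theorem~\ref{thm.amplify} applies to every inequality, it gives a dichotomy. A class of polymatroids that is closed under
pull-backs either generates all polymatroids or misses some extreme ones by a polynomial factor.

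\begin{coro}\label{cor.dichotomy}\rm
Let $\cK$ be a non-empty class of polymatroids closed under pull-backs, and let $\cK(N)$ be the closed convex cone generated by its
members on $N$. Then exactly one of the following holds.
\begin{itemize}
\item For every $N$, the cone $\cK(N)$ contains all polymatroids on $N$.
\item There is $c>0$ such that, whenever $n=|N|$ is sufficiently large, some connected matroid $r$ on $N$ has
$\dist (r,\cK(N))\geq n^{c}$.
\end{itemize}
\end{coro}

\begin{proof}
The cone of polymatroids is generated by its integer points. So if the first alternative fails, there is an integer-valued
polymatroid $g\notin\cK(E)$ for some $E$. Lemma~\ref{lem.sep} gives an inequality \eqref{eq.base} that holds on $\cK(E)$ and fails
for $g$. Every member of $\cK$ obeys it, and hence so does every element of $\cK(N)$. Apply Theorem~\ref{thm.amplify}.
\end{proof}

\begin{remark}\rm
Distortion has a geometric meaning. For a polymatroid $r$, let
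$P(r):=\{x\in\R_{+}^{N}:\ \sum_{i\in S}x_{i}\leq r(S)\mbox{ for all }S\subseteq N\}$. Then $r\leq h\leq\alpha\cdot r$ iff
$P(r)\subseteq P(h)\subseteq\alpha\cdot P(r)$, and sums of polymatroids correspond to Minkowski sums \cite{edm70}.
The base polytope of a connected matroid is an indecomposable generalized permutohedron \cite[\S\S\,5, 7.2]{SK16}.
For the matroids of Theorem~\ref{thm.main} and $\alpha<n^{c}$, no Minkowski sum of dilated polytopes $P(h)$ of linear polymatroids
lies between $P(r)$ and $\alpha\cdot P(r)$. The fields and the dimensions are unrestricted here, since a polymatroid that is linear
over some field is also linear over a finite one. Algebraic matroids may be allowed as summands too, as they are almost entropic
\cite{mat24}.
\end{remark}

Abo Khamis, Ngo and Suciu \cite{ANS17} bound the logarithm of the output size of a disjunctive Datalog rule under cardinality
constraints by
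$$
\max\,\Bigl\{\ \min_{A\in\cA}h(A)\ :\ h(B)\leq\beta_{B}\ \mbox{ for all }B\in\cB\ \Bigr\}.
$$
Here $h$ runs either over $\cH(N)$, which gives the {\em entropic bound}, or over all polymatroids, which gives the
{\em polymatroid bound}. They showed that the two bounds can differ. We show that their ratio is not bounded.

\begin{coro}\label{cor.datalog}\rm
There is $c>0$ such that, for all sufficiently large $n$, some instance on $n$ variables has a finite positive entropic bound and a
polymatroid bound at least $n^{c}$ times as large.
\end{coro}

\begin{proof}
Take $r$, $\cA$, $\cB$ and the exponent $c'$ from Theorem~\ref{thm.main}. The positive values of $r$ fall into at most
$1+\log_{2}n$ intervals of the form $[\lambda,2\lambda)$. For one of them, the subfamily $\cA'$ of those $A\in\cA$ with $r(A)$ in
this interval satisfies
$$
2\lambda\cdot |\cA'|\ \geq\ \sum_{A\in\cA'}r(A)\ \geq\ \frac{n^{c'}}{1+\log_{2}n}\cdot\sum_{B\in\cB}r(B).
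$$
Use $\cA'$ in the objective. Impose $h(B)\leq r(B)$ for $B\in\cB$ and for all singletons $B$. Both bounds are then finite and
positive. Since $r$ is feasible, the polymatroid bound is at least $\lambda$. Every feasible $h\in\cH(N)$ satisfies
$|\cA'|\cdot\min_{A\in\cA'}h(A)\leq\sum_{\cB}h(B)\leq\sum_{\cB}r(B)$. So the entropic bound is at most
$2\lambda\,(1+\log_{2}n)\,n^{-c'}$, and any positive $c<c'$ will do.
\end{proof}

\section{Relation to former results}\label{sec.former}

\subsection{Product constructions}

Applying an inequality one coordinate at a time, as in Lemma~\ref{lem.ineq}, is a familiar device. Blasiak, Kleinberg and Lubetzky
\cite{BKL11} used it on lexicographic products to separate linear from non-linear index coding by a polynomial factor.
In their setting, the opposite bound comes from explicit codes, which can be composed. The corresponding step here would need a
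tensor power of $g$. Las Vergnas \cite{LV81} showed that the V\'{a}mos matroid has no tensor product even with the three-point line,
and B\'{e}rczi et al.\ \cite{BGILMS25} showed that having such a product forces Ingleton's inequality. The new step in our proof is
to abandon the product. The lift keeps its local structure, which is all that the inequality uses, and removes the density of
cycles that prevents gluing.

\subsection{The matroids of Balcan and Harvey}

Formula \eqref{eq.F} minimizes a submodular function over small supersets and then truncates. We took this idea from Balcan and
Harvey \cite{BH18}, who use lossless expanders to give a large family of sets a small rank. The function $\delta$ also resembles the
predimensions of Hrushovski \cite{hru93}. In \cite{BH18}, the matroids are shown to be too numerous to have short approximate
descriptions. Here a single matroid is built to violate a specified inequality, and the expansion has to be measured with weights
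that vary over $d$ levels. The integration over thresholds in Lemma~\ref{lem.key} is what allows a lift of order only $C_{1}^{d}$,
and hence a polynomial gap.

\subsection{Locally representable matroids}

Non-representable matroids that become representable after one of many circuit-hyperplanes is relaxed were used by Mayhew, Newman
and Whittle \cite{MNW18}, building on the rank inequalities of Kinser \cite{kin11}. Lemma~\ref{lem.seed-linear} follows the same
pattern. The matroid $g_{\ell}$ is a configuration of Dowling type. For $\ell=4$ it is the Reidemeister configuration with one
incidence removed, and for general $\ell$ it violates an incidence theorem attached to a triangulated sphere; compare \cite{FP23}.
The connection between such configurations, groups and entropy is due to Mat\'{u}\v{s} \cite{mat99} and was developed by K\"{u}hne
and Yashfe \cite{KY22}. These works concern exact representability or its limits. We use $g_{\ell}$ only as a starting point.
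The content of Theorem~\ref{thm.main} is that local representability is compatible with a polynomially large distortion.

\section{Conclusions}\label{sec.concl}

We have shown that the supermodular cone is not even an approximate description of entropy functions. Some of its extreme rays are
polynomially far from the entropy region, and this remains so when any finite list of information inequalities is taken into account.

The exponent $c$ that comes out of our proof is very small, and in Theorem~\ref{thm.main} it depends on $K$. We do not know the true
exponent of $\sup_{r}\dist (r,\cH(N))$, or whether entropy functions approximate polymatroids substantially better than coverage
functions do. Nor do we know whether $K$ can grow as a power of $n$ while the gap remains polynomial.

Two further questions seem to need new ideas. The first is whether some entropy function is polynomially far from the cone generated
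by linear polymatroids. Our gluing is only local and does not preserve almost entropicness. The second is whether a similar
amplification exists for secret sharing, where it would give matroid ports with unbounded information ratio. In that setting only
the single shares are bounded from above, whereas our inequality needs upper bounds on large sets.

\appendix
\section{Sparse lifts of the butterfly}\label{sec.lift}

Here we prove Lemma~\ref{lem.lift} by a first-moment estimate for random lifts \cite{AL02}. Put $\gamma:=\eta/(4d)$ and
$v_{0}:=2K\tau$. Let $M$ be the least integer with
$$
M\geq (4kv_{0}^{2})^{4},\qquad M\geq (2dk^{d})^{8},\qquad M\geq (16k^{2})^{8/(3\gamma)}.
$$
Each of the three bounds is at most exponential in $d$, so $M\leq C_{1}^{d}$ for a constant $C_{1}$ that depends only on $k$,
$\sigma$ and $K$. Choose the permutations $\varphi_{j,w}$ independently and uniformly at random.

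We first show that, with positive probability,
\begin{equation}
|E(H)|\leq (1+\gamma)\cdot |V(H)|\qquad\mbox{for every subgraph $H$ of $\Lambda$ with at most $v_{0}$ nodes.}
\label{eq.sparse}
\end{equation}
If \eqref{eq.sparse} fails, it fails for a connected subgraph, say one with $v$ nodes. This subgraph contains a rooted spanning tree
and $x:=\lfloor\gamma v\rfloor+2$ further edges. Such a configuration is determined by the following data, where a {\em port\/} is one
of the $2k$ positions of a wire at a node:
\begin{itemize}
\item the first two coordinates of the root, for which there are at most $dk^{d}$ choices;
\item the ports used by a depth-first walk around the tree, with at most $(2k)^{2v}$ choices;
\item the two ends in the tree and a port of each further edge, with at most $(2kv^{2})^{x}$ choices;
\item the third coordinates of the $v$ nodes, with at most $M^{v}$ choices.
\end{itemize}
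The presence of the configuration amounts to $v-1+x\leq M/2$ distinct equations of the form $\varphi_{j,w}(a)=a'$. They all hold with
probability at most $(2/M)^{v-1+x}$. So the expected number of configurations with $v$ nodes is at most
$$
dk^{d}\cdot M\cdot (8k^{2})^{v}\cdot\bigl(4kv^{2}/M\bigr)^{x}.
$$
Now $4kv^{2}/M\leq M^{-3/4}$ and $x\geq 3/2+\gamma v/2$. Hence this expectation is at most
$$
dk^{d}M^{-1/8}\cdot\bigl(8k^{2}M^{-3\gamma/8}\bigr)^{v}\ \leq\ 2^{-v-1}.
$$
The sum over $v\geq 1$ is at most $1/2$, so we may fix permutations for which \eqref{eq.sparse} holds.

Let $H$ be a subgraph with at most $v_{0}$ nodes. At each node of $H$ that is not a top, select one outgoing edge of $H$.
Exactly $\sur (H)$ edges remain unselected. From every node, the selected edges lead to a top along a path with at most $d$ nodes.
Let $H'$ consist of the unselected edges together with the selected paths that start at their two ends. Then
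$|V(H')|\leq 2d\cdot\sur (H)$. Every node of $H'$ that is not a top of $H$ has its selected edge in $H'$, so
$$
\sur (H)-\tops (H)\ \leq\ |E(H')|-|V(H')|\ \leq\ \gamma\cdot |V(H')|\ \leq\ \frac{\eta}{2}\cdot\sur (H).
$$
Therefore $\sur (H)\leq (1-\eta/2)^{-1}\cdot\tops (H)\leq (1+\eta)\cdot\tops (H)$. \hfill$\Box$

\end{document}
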